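\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\def\Mk{\Bbbk} \def\fD{\mathbf d} \def\de{\delta}
\def\bP{\mathbf P} \def\tP{\widetilde{\mathbf P}}
\def\bC{\mathbf C} \def\bD{\mathbf D} \def\bL{\mathbf L}
\def\tD{\widetilde D} \def\tE{\widetilde E}

\begin{document}

\title[Dimensions of finite type for algebras]
{Dimensions of finite type for representations of arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
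\subjclass[2020]{16G60, 16G20, 16P10}
\keywords{Finite representation type, second Brauer--Thrall theorem,
critical dimensions, conjugacy classes of left ideals}

\begin{abstract}
We prove that a finite dimensional algebra over an algebraically closed field is
representation finite as soon as the $10\times10$ matrices over it fall into
finitely many equivalence classes. Thus finite type is decided by the modules with
at most ten generators, however large the algebra is. The number $10$ cannot be
replaced by $5$. We also prove that every minimal dimension vector with infinitely
many isomorphism classes of modules is bounded by a polynomial in the dimension of
the algebra. These results (Theorem~\ref{main}) carry over to all algebras
phenomena found for posets in \cite{dk} and for radical square zero in \cite{mo}.
\end{abstract}

\maketitle

\section{Preliminaries and the Main Theorem}\label{s1}

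Let $A$ be a finite dimensional algebra over an algebraically closed field $\Mk$.
Modules are finite dimensional left modules, and $D=\Hom_\Mk(-,\Mk)$. We write
$S_i$ for the simple modules and $P_i$ for their projective covers. Homomorphisms
$u,u':P'\to P$ of projective modules are \emph{equivalent} if $u'=gug'$ with
$g\in\Aut P$, $g'\in\Aut P'$. For $P=P'=A^m$ this is the usual equivalence of
$m\times m$ matrices over $A$. Every $u$ is a direct sum of a minimal presentation
of its cokernel, an identity map and a map $P''\to0$. Hence $u$ and $u'$ are
equivalent if and only if their cokernels are isomorphic.

A module can be measured by its presentation or by its composition factors, and we
use both ways.

\begin{definition}\label{11}
\begin{enumerate}
\item A \emph{family of size $m$} is an infinite set of pairwise nonisomorphic
modules having presentations $P'\to P$ such that each $P_i$ occurs at most $m$
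times in $P$ and at most $m$ times in $P'$.
\item The \emph{dimension vector} of $M$ is the function $\fD(i)=[M:S_i]$; we put
$|\fD|=\sum_i\fD(i)$. It is \emph{of finite type} if the modules with this
dimension vector form finitely many isomorphism classes, and \emph{of infinite
type} otherwise. The minimal vectors of infinite type, in the componentwise order,
are called \emph{critical}.
\end{enumerate}
\end{definition}

Adding semisimple summands, one sees that $\fD$ is of finite type exactly when no
critical vector is less than or equal to $\fD$.

For representations of posets the corresponding question has a complete answer,
given by Drozd and Kubichka \cite{dk}. There the dimension records the block sizes
of a presenting matrix, and there are only five critical dimensions. In particular,
all their values are at most $6$, whatever the poset is. For arbitrary algebras the
second Brauer--Thrall theorem \cite{ba} says that infinite representation type
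forces a dimension of infinite type. Bongartz gave the following bounds.

\begin{theorem}[\cite{b4,b3}]\label{12}
Let $A$ be basic and $\dim A=a$.
\begin{enumerate}
\item If $A$ is representation infinite, it has infinitely many nonisomorphic
modules of some dimension at most $\max(4a,30)$.
\item If $A$ is representation finite, its indecomposable modules have dimension at
most $2a+1000$.
\end{enumerate}
\end{theorem}

The first of these bounds grows with $A$, and it concerns only one of the critical
vectors. Okni\'nski and Renner \cite{or} related finite type to the finiteness of
the number of conjugacy classes of left ideals in the matrix algebras over $A$.
M\c ecel and Okni\'nski \cite{mo} proved that if $\rad^2A=0$ and all simple modules
have dimension at least $6$, then $A$ is representation finite exactly when $A$
itself has finitely many such classes. This leaves the question whether any
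absolute constant serves for all algebras. We answer it in the affirmative.

\begin{theorem}[Main Theorem]\label{main}
\begin{enumerate}
\item For every finite dimensional algebra $A$ the following are equivalent:
 \begin{enumerate}
 \item $A$ is representation finite.
 \item The $A$-modules generated by at most $10$ elements form finitely many
 isomorphism classes.
 \item The $10\times10$ matrices over $A$ form finitely many equivalence classes.
 \item $A$ has no family of size $10$.
 \end{enumerate}
\item If $A$ is basic and $\dim A=a$, every critical dimension vector $\fD$
satisfies $|\fD|\le 2a^4(4a+1000)^5$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{14}
Suppose that all simple $A$-modules have dimension at least $10$. Then $A$ is
representation finite if and only if it has finitely many conjugacy classes of left
ideals, and also if and only if $A^\times\times A^\times$ has finitely many orbits
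on $A$.
\end{corollary}

Since the constant is independent of $A$, the theorem also applies to infinite
dimensional algebras, for instance to group algebras of finitely generated groups.

\begin{corollary}\label{15}
If a finitely generated $\Mk$-algebra has infinitely many nonisomorphic modules of
some finite dimension, then in some finite dimension it has infinitely many
nonisomorphic modules generated by at most $10$ elements.
\end{corollary}

The number $10$ cannot be replaced by $5$. Indeed, orient the diagram $\tE_8$ away
from its branch point. A module with $5$ generators has dimension at most $5$ at
this point, so all its indecomposable summands correspond to real roots, and there
are finitely many such modules. We have not determined the best constant. The proof
gives $6$ in all cases but one, namely when a certain tame concealed subcategory
has type $\tE_8$. The exponent in paragraph 2 is not claimed to be optimal either.

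The derivations of posets used in \cite{dk} are not available here. For
paragraph~1 we rely on the covering theory of minimal representation infinite
algebras \cite{bgrs,b2,b5}, which is recalled in the next section. A covering may
identify many generators of a module over one point, and our task is to bound their
number. For paragraph~2 the algebra cannot be replaced by a minimal representation
infinite quotient, and we use an argument about group actions instead.

\section{Coverings and bands}\label{s2}

We use the \emph{ray categories} of \cite{bgrs}. Such a category $\bP$ has zero
morphisms, and we denote its linearization by $\Mk\bP$. Its objects are called
\emph{points} and its irreducible morphisms \emph{arrows}. We need the following
properties of a finite ray category.
\begin{itemize}
\item Every nonzero morphism is represented by a path, and all sufficiently long
paths are zero.
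\item If $\lambda\mu\kappa=\lambda\nu\kappa\ne0$, then $\mu=\nu$.
\item Of two parallel nonzero morphisms, one is obtained from the other by
composing it on one side with an endomorphism. In particular, there are no multiple
arrows.
\end{itemize}
The universal covering $\pi:\tP\to\bP$ maps the nonzero morphisms starting at a
point $y$ bijectively onto those starting at $\pi y$, and arrows correspond to
arrows. The same holds for morphisms ending at $y$. It follows that
\begin{equation}\label{e21}
\text{distinct points of one fibre of $\pi$ have no common direct successor.}
\end{equation}
A category is \emph{Schurian} if it has at most one nonzero morphism from any point
to any point. A full subcategory is \emph{convex} if it contains every path between
its points. A \emph{line} is a finite convex subcategory of $\tP$ whose quiver has
type $A_n$ and whose paths are all nonzero.

An algebra is \emph{minimal representation infinite} if it is representation
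infinite and its proper quotients are not. It is \emph{distributive} if its lattice
of ideals is distributive, or, equivalently, finite \cite{ja}.

\begin{theorem}[Bongartz \cite{b2,b5}, building on \cite{bgrs,b1,hv}]\label{21}
Let $A$ be basic, distributive and minimal representation infinite. Then
$A\simeq\Mk\bP$ for a finite ray category $\bP$, and $\tP$ is Schurian without
oriented cycles. Moreover, $\tP$ contains either arbitrarily long lines or a finite
convex subcategory $\bC$ such that $\Mk\bC$ is tame concealed of type $\tD_n$,
$\tE_6$, $\tE_7$ or $\tE_8$.
\end{theorem}

In the rest of this section $A=\Mk\bP$ is as in Theorem~\ref{21}. Modules are
regarded as covariant functors. A functor $F:\bD\to\bP$ preserving zero morphisms
gives the restriction $F^*$ and its left adjoint $F_!$. The latter is right exact
and sends $P_y$ to $P_{Fy}$. The next lemma is the criterion for \emph{cleaving
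functors} from \cite{bgrs}; we include its short proof.

\begin{lemma}\label{22}
Let $\bD$ be a finite Schurian ray category and let $F\mu\ne0$ for all $\mu\ne0$.
Suppose that, for every arrow $\alpha$ and every morphism $\mu\ne0$ with the same
source, $F\mu$ factors through $F\alpha$ only if $\mu$ factors through $\alpha$.
Suppose also the dual condition. Then $F_!$ maps every infinite set of
nonisomorphic indecomposable modules to infinitely many isomorphism classes.
\end{lemma}

\begin{proof}
Let $\alpha:x\to x'$ be an arrow and $\nu\circ F\alpha=F\mu\ne0$, where
$\mu:x\to y$. Then $\mu=\mu'\alpha$, and $\nu=F\mu'$ by cancellation. This and its
dual show that the morphisms $Fx\to Fy$ not coming from $\bD(x,y)$ span a
$\Mk\bD$-subbimodule of $\Mk\bP(F-,F-)$, complementary to $\Mk\bD$. So $X$ is a
direct summand of $F^*F_!X$, and the Krull--Schmidt theorem applies.
\end{proof}

The lemma applies to the restriction of $\pi$ to any finite convex subcategory
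$\bC\subseteq\tP$, because a factorization in $\bP$ lifts to $\tP$ and $\bC$ is
full. A second source of such functors is the following.

\begin{definition}\label{23}
A nonzero path in $\bP$ is \emph{isolated} if no other path represents the same
morphism. A \emph{band} is a cyclic sequence $(p_1,q_1,\dots,p_m,q_m)$ of isolated
paths of positive length such that, for all $i$ modulo $m$,
\begin{itemize}
\item $p_i$ and $q_i$ start at the same point, with different arrows;
\item $q_i$ and $p_{i+1}$ end at the same point, with different arrows.
\end{itemize}
\end{definition}

Necessarily $m\ge2$. Indeed, of two parallel isolated paths one is an initial or a
terminal part of the other, so they share their first or their last arrow.

\begin{lemma}\label{24}
If $\bP$ has a band, then $A$ has a family of size $2$.
\end{lemma}

\begin{proof}
Take a band with the least $m$. If $i\ne j$ and $p_i,p_j$ start at the same point,
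then $q_i$ and $p_j$ have the same first arrow. Otherwise
\[
(p_j,q_i,p_{i+1},q_{i+1},\dots,p_{j-1},q_{j-1})
\]
would be a shorter band. Suppose that three distinct indices $i,j,l$ give the same
starting point. Then each of the pairs $(q_i,p_j)$, $(q_i,p_l)$, $(q_j,p_l)$ has a
common first arrow. Hence so does $(p_j,q_j)$, which is excluded. Thus each point
is the start of $p_i$ for at most two indices $i$. Dually, it is the end of $q_i$
for at most two indices.

Let $\bD$ be the path category of the cycle with $m$ sources and $m$ sinks, and let
$F$ send its arrows to the $p_i$ and $q_i$. The conditions of Lemma~\ref{22} hold
since the paths are isolated. The category $\bD$ has infinitely many indecomposable
modules with all spaces one-dimensional and all arrows nonzero. Each has a
presentation $\bigoplus_{z}P_z\to\bigoplus_{y}P_y$, where $z$ runs over the sinks
and $y$ over the sources. It remains to apply $F_!$.
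\end{proof}

Closing up a long line is a familiar step in proofs of the second Brauer--Thrall
theorem, cf.~\cite{ba,b4}. We need it in the following precise form.

\begin{lemma}\label{25}
Suppose that $\bP$ has no band. Then every line $\bL$ has at most two sources in
each fibre of $\pi$. In particular, the lengths of lines are bounded.
\end{lemma}

\begin{proof}
The image of a path of $\bL$ is isolated: another path representing the same
morphism would lift to a parallel path, which is impossible as $\bL$ is convex.
Draw $\bL$ from left to right. For a source $y$ of $\bL$ let $l(y)$ and $r(y)$ be
the images of the arrows leaving $y$ to the left and to the right, if they exist.
When both exist, $l(y)\ne r(y)$. If $y<y'$ are sources in one fibre, then
$r(y)=l(y')$, for otherwise the image of the segment from $y$ to $y'$ is a band.
Three such sources $y_1<y_2<y_3$ would give
$l(y_2)=r(y_1)=l(y_3)=r(y_2)$. The last claim follows, since $\bP$ is finite and
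its nonzero paths have bounded length.
\end{proof}

\section{Families of bounded size}\label{s3}

Here we prove paragraph 1 of the Main Theorem and the two corollaries. The
implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. For
(c)$\Rightarrow$(d), note that the modules $P,P'$ of Definition~\ref{11} are direct
summands of $A^{10}$. Extending a presentation by zero to a map
$A^{10}\to A^{10}$ only adds to its cokernel one of finitely many projective
modules. So we must find a family of size $10$ over every representation infinite
algebra.

We first study a subcategory $\bC$ as in Theorem~\ref{21}. Let $\de$ be the minimal
positive radical vector of the Tits form of $\Mk\bC$. We use the following known
facts about tame concealed algebras \cite{hv,ri}.
\begin{enumerate}
\item[(C1)] Every indecomposable $\Mk\bC$-module is preprojective, preinjective or
lies in a tube. There are no nonzero maps between different tubes, from a tube to a
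preprojective module, or from a preinjective module to a tube.
\item[(C2)] Infinitely many tubes contain a module $M$ of dimension vector $\de$
with $\End M=\Mk$ and $\tau M\simeq M$, where $\tau$ is the Auslander--Reiten
translation. Its projective and injective dimensions equal $1$.
\item[(C3)] In types $\tE_6,\tE_7,\tE_8$ one has $|\de|\le12,18,30$ respectively.
\item[(C4)] In type $\tD_n$ the values of $\de$ are $1$ and $2$. The points with
value $2$ form a line $\bL$, and each source of $\bC$ outside $\bL$ is a direct
predecessor of an end point of $\bL$.
\end{enumerate}
The last two facts are read off from the list in \cite{hv}. In (C4) we use that
$\bC$ is Schurian. Then it is a quiver of type $\tD_n$ in which, at one or both
ends, the two leaves may also be joined by a path that commutes with the path of
length $2$ between them.

Let $M$ be as in (C2), and let $t_v$ and $s_v$ be the multiplicities of $S_v$ in
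its top and its socle. The Auslander--Reiten formulae give
\begin{equation}\label{e31}
\dim\Ext^1(S_v,M)=t_v,\qquad \dim\Ext^1(M,S_v)=s_v,
\end{equation}
the extensions being taken over $\Mk\bC$. Hence the minimal presentation of $M$ is
\begin{equation}\label{e32}
\bigoplus_{v\in\bC}P_v^{s_v}\longrightarrow\bigoplus_{v\in\bC}P_v^{t_v}.
\end{equation}

\begin{lemma}\label{31}
If $M$ lies outside a certain finite set of tubes, then $M(\alpha)$ is injective or
surjective for every arrow $\alpha$ of $\bC$.
\end{lemma}

\begin{proof}
For $\alpha:v\to w$ let $X$ be the cokernel of the corresponding map $P_w\to P_v$.
It is indecomposable and not projective, and there is an exact sequence
\[
0\to\Hom(X,M)\to M(v)\xrightarrow{M(\alpha)}M(w)\to D\Hom(M,\tau X)\to0 .
\]
The modules $X$ and $\tau X$ lie in one Auslander--Reiten component. If it is not
the tube of $M$, one of the outer terms vanishes by (C1).
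\end{proof}

From now on we consider only such modules $M$. For a point $x$ of $\bP$ put
\[
T_x=\sum_{v\in\bC,\ \pi v=x}t_v .
\]

\begin{lemma}\label{32}
$3T_x\le|\de|$.
\end{lemma}

\begin{proof}
Let $V$ be the set of points $v\in\bC$ over $x$ with $t_v>0$. Since $M$ is not
simple and $\End M=\Mk$, we have $\Hom(S_v,M)=0$ for $v\in V$. So the sequence
\[
0\to M(v)\to\Hom(\rad P_v,M)\to\Ext^1(S_v,M)\to0
\]
is exact. As $\rad P_v$ is generated by the arrows starting at $v$, we obtain from
\eqref{e31} that
\begin{equation}\label{e33}
\sum_{v\to w}\de(w)\ge\de(v)+t_v\qquad(v\in V),
\end{equation}
the sum being taken over the direct successors of $v$ in $\bC$.

All arrows between points of $V$ lie over the unique loop at $x$, if there is one.
Hence $V$ is a disjoint union of maximal chains $v_1\to v_2\to\dots\to v_r$ with
$r\ge1$. To such a chain attach the set $K$ formed by its points and by the direct
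successors of $v_r$ in $\bC$. These successors are not in $V$, so by \eqref{e21}
the sets attached to different chains are disjoint. It is therefore enough to show
that $\sum_{w\in K}\de(w)\ge3T$, where $T=t_{v_1}+\dots+t_{v_r}$.

The image of $M(v_i)\to M(v_{i+1})$ lies in the radical of $M$, so its codimension
is at least $t_{v_{i+1}}>0$. By Lemma~\ref{31} this map is injective. Thus
$\de(v_{i+1})\ge\de(v_i)+t_{v_{i+1}}$, and by induction
$\de(v_i)\ge t_{v_1}+\dots+t_{v_i}$. Counting only $v_{r-1}$ (if $r>1$), $v_r$ and
the successors of $v_r$, we get from \eqref{e33}
\[
\sum_{w\in K}\de(w)\ge(T-t_{v_r})+T+(T+t_{v_r})=3T. \qedhere
\]
\end{proof}

In type $\tD_n$ the number $|\de|$ is unbounded, and we use bands.

\begin{lemma}\label{33}
If $\bP$ has no band and $\bC$ has type $\tD_n$, then $T_x\le6$.
\end{lemma}

\begin{proof}
If there is an arrow $u\to v$ with $\de(u)\ge\de(v)$, then $t_v=0$ by
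Lemma~\ref{31}. Hence a point with $t_v>0$ is a source of the line $\bL$ of (C4),
or a source of $\bC$ outside $\bL$. By Lemma~\ref{25}, at most two points of the
first kind lie over $x$, and each has $t_v\le2$. By (C4) and \eqref{e21}, at most
two points of the second kind lie over $x$, and each has $t_v\le1$.
\end{proof}

Now we prove the implication (d)$\Rightarrow$(a). Let $A$ be representation
infinite. The existence of a family of size $m$ is Morita invariant. It passes from
a quotient $A/I$ to $A$: lift the presentations and recover the original modules by
reduction modulo $I$. So we may assume that $A$ is basic and minimal representation
infinite.

If $A$ is not distributive, it has infinitely many ideals, hence infinitely many
ideals of the form $AuA$. Equivalent $1\times1$ matrices generate the same ideal,
so $A$ has a family of size $1$. Otherwise Theorem~\ref{21} applies. If $\bP$ has a
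band, there is a family of size $2$ by Lemma~\ref{24}. If not, $\tP$ contains a
subcategory $\bC$ as above, by Lemma~\ref{25}. Then Lemmas~\ref{32} and~\ref{33},
together with (C3), show that for every $x$
\[
T_x\le6,\ 4,\ 6,\ 10\quad\text{in types}\quad\tD_n,\ \tE_6,\ \tE_7,\ \tE_8
\quad\text{respectively.}
\]
All our assumptions are self-dual. Passing to the opposite algebra and to $DM$, we
get the same bounds for $\sum_{\pi v=x}s_v$. Let $F:\bC\to\bP$ be the restriction
of $\pi$. By Lemma~\ref{22} and \eqref{e32}, the modules $F_!M$ contain a family of
size $10$. \qed

\begin{proof}[Proof of Corollary~\ref{14}]
Left ideals $L,L'$ are conjugate if and only if $A/L\simeq A/L'$, by the uniqueness
of projective covers. So finite type implies that there are finitely many conjugacy
classes. This in turn leaves finitely many cokernels $A/Au$, hence finitely many
orbits of $A^\times\times A^\times$. Finally, each $P_i$ occurs in $A$ exactly
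$\dim S_i\ge10$ times. So the presentations of a family of size $10$, extended by
zero, would give infinitely many inequivalent maps $A\to A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{15}]
Let the algebra $\Lambda$ have infinitely many modules of dimension $d$. Simple
modules are cyclic, so we may assume that only finitely many of them have dimension
at most $d$. The intersection $I$ of their annihilators has finite codimension. As
$\Lambda$ is finitely generated, $I$ is a finitely generated left ideal, and
therefore $\Lambda/I^d$ is finite dimensional. All modules of dimension $d$ are
annihilated by $I^d$, so this quotient is representation infinite. By
Theorem~\ref{main} it has infinitely many modules with at most $10$ generators, and
their dimensions are bounded.
\end{proof}

\section{Critical dimensions}\label{s4}

We turn to paragraph 2 of the Main Theorem. The idea is that a parameter of a
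family of extensions can be detected on a few test modules, and then only a few
direct summands are needed to carry it. The first half of this is a general fact.

\begin{lemma}\label{41}
Let a connected algebraic group $G$ of dimension $g$ act on varieties
$Y_1,\dots,Y_r$. Let $Z\subseteq\prod_iY_i$ be a $G$-stable constructible subset
with infinitely many orbits. Then the projection of $Z$ to some product of at most
$g+1$ factors has infinitely many orbits.
\end{lemma}

\begin{proof}
Dropping factors, we may assume that the projection of $Z$ to $\prod_{i<r}Y_i$ has
finitely many orbits, so that its dimension is at most $g$. There is an irreducible
locally closed $G$-stable subset $Y\subseteq Z$ without a dense orbit. Otherwise,
removing dense orbits and using induction on dimension, we would find finitely many
orbits in $Z$. The subfield of $\Mk(Y)$ generated by the functions coming from the
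first $r-1$ factors has transcendence degree at most $g$. Hence it is algebraic over
the subfield generated by the functions from at most $g$ of these factors. Let $p$
be the projection to these factors and to $Y_r$. Then $\dim p(Y)=\dim Y$. All orbits
in $Y$, and so all orbits in $p(Y)$, have smaller dimension. Thus $p(Y)$ has
infinitely many orbits.
\end{proof}

Let $A$ be basic of dimension $a$, with $P_i=Ae_i$, and let $\fD$ be critical. Put
\[
b=4a+1000,\qquad e=\sum_{\fD(i)\le b}e_i,\qquad B=A/AeA .
\]
The algebra $B$ is representation finite (possibly zero). Otherwise
Theorem~\ref{12} would give a vector of infinite type with all values at most $b$,
supported where $\fD(i)>b$, against the minimality of $\fD$. By the same theorem,
indecomposable $B$-modules have dimension at most $b$.

For every module $M$ of dimension vector $\fD$ we have $\dim AeM\le ab$. So we may
assume that $AeM\ne M$ for all such $M$. Then the modules $AeM$ form finitely many
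isomorphism classes, as $\fD$ is critical. So do the $B$-modules $M/AeM$. Hence
there are a module $L=AeL$ with $\dim L\le ab$ and a $B$-module $N$ such that
infinitely many nonisomorphic modules occur as middle terms of sequences
$0\to L\to M\to N\to0$.

Put $G=\Aut L$; it is a connected group of dimension $g\le(ab)^2$. For
$B$-modules $N',X$ and $\xi\in\Ext^1_A(N',L)$, let $M_\xi$ be the middle term of
$\xi$ and put
\[
\Sigma_\xi(X)=\{\,\xi f\mid f\in\Hom(X,N')\,\}\subseteq\Ext^1_A(X,L).
\]

\begin{lemma}\label{42}
Let $\xi,\eta\in\Ext^1_A(N',L)$.
\begin{enumerate}
\item If $M_\xi\simeq M_\eta$, there is $\gamma\in G$ such that
$\gamma\Sigma_\xi(X)=\Sigma_\eta(X)$ for all $B$-modules $X$.
\item If for some $\gamma\in G$ this equality holds for all indecomposable direct
summands $X$ of $N'$, then $M_\xi\simeq M_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1}. Since $L=AeM_\xi=AeM_\eta$, an isomorphism induces $\gamma\in G$ and
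$h\in\Aut N'$ with $\gamma\xi=\eta h$.

\emph{2}. The equality holds for $X=N'$. So $\gamma\xi$ and $\eta$ generate the same
right module over $\End N'$. Two generators of a cyclic module over a finite
dimensional algebra differ by a unit, whence $\gamma\xi=\eta h$ with $h\in\Aut N'$.
\end{proof}

Write $N=\bigoplus_{j=1}^rN_j$ with indecomposable $N_j$. The tuples
$(\Sigma_\xi(N_j))_j$, for $\xi\in\Ext^1_A(N,L)$, form a $G$-stable constructible
subset in the product of the varieties of all subspaces of the spaces
$\Ext^1_A(N_j,L)$. By Lemma~\ref{42}(2) it has infinitely many orbits. By
Lemma~\ref{41} there are $X_1,\dots,X_s$ among the $N_j$, with $s\le g+1$, such that
already the tuples
\[
\sigma(\xi)=\bigl(\Sigma_\xi(X_1),\dots,\Sigma_\xi(X_s)\bigr)
\]
lie in infinitely many orbits. The first syzygy of $X_i$ has dimension at most
$ab$, so $\dim\Ext^1_A(X_i,L)\le(ab)^2$.

For $J\subseteq\{1,\dots,r\}$ let $\xi_J$ be the restriction of $\xi$ to
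$N_J=\bigoplus_{j\in J}N_j$. Then
$\Sigma_{\xi_J}(X)=\sum_{j\in J}\Sigma_{\xi_{\{j\}}}(X)$. Each space
$\Sigma_\xi(X_i)$ is thus the sum of at most $(ab)^2$ of the spaces
$\Sigma_{\xi_{\{j\}}}(X_i)$. So for every $\xi$ there is a set $J$ with
$|J|\le(g+1)(ab)^2$ and $\sigma(\xi_J)=\sigma(\xi)$. One such set $J$ serves for
elements $\xi$ whose tuples lie in infinitely many orbits. By Lemma~\ref{42}(1), the
corresponding modules $M_{\xi_J}$ form infinitely many isomorphism classes. Since
$\fD$ is critical, $N_J=N$. Therefore
\[
|\fD|\le ab+b\bigl((ab)^2+1\bigr)(ab)^2\le2a^4b^5,
\]
and the Main Theorem is proved. \qed

\medskip
For posets, the five critical dimensions of \cite{dk} give a test for finite type
that runs in polynomial time. We finish by showing that this feature should not be
expected for algebras. The reduction is of the kind used for paths with forbidden
transitions, cf.~\cite{sz}.

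\begin{proposition}\label{43}
It is NP-hard to decide whether the vector $(1,\dots,1)$ is of infinite type for a
finite dimensional algebra given by a quiver with zero relations of length $2$.
\end{proposition}

\begin{proof}
The nonzero arrows of a module of this dimension may form any set containing no
relation. Such a set supports finitely many isomorphism classes exactly when it is a
forest. So the vector is of infinite type if and only if some simple cycle of the
underlying graph contains no relation.

Take a Boolean formula in conjunctive normal form with three literals in each
clause. Form a circular graph in which, for each clause, one edge splits into three
\emph{tracks}, labelled by its literals, which then merge again. Do this by means of
vertices of degree $3$, each having one \emph{trunk} and two \emph{branches}.
Subdivide all edges sufficiently often and orient them so that, at each such vertex,
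the trunk and one branch point inwards and the other branch points outwards. Declare
the composition of the two branches zero. For every pair of tracks with opposite
literals, identify a source on one of them with a sink on the other, using new
vertices each time, and declare all four paths of length $2$ through the resulting
vertex zero. Leave at least one further sink on every subdivided edge, so that the
algebra is finite dimensional.

A simple cycle without relations uses the trunk at every vertex of degree $3$ that
it visits, and it cannot change tracks at an identified vertex. So it goes round the
circle and chooses one literal in each clause. Such a choice gives a simple cycle
exactly when it contains no opposite literals. Hence the vector is of infinite type
if and only if the formula is satisfiable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} R.~Bautista, On algebras of strongly unbounded representation type,
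\emph{Comment. Math. Helv.} 60 (1985), 392--399.

\bibitem{bgrs} R.~Bautista, P.~Gabriel, A.~V.~Roiter and L.~Salmer\'on,
Representation-finite algebras and multiplicative bases, \emph{Invent. Math.} 81
(1985), 217--285.

\bibitem{b1} K.~Bongartz, Critical simply connected algebras, \emph{Manuscripta
Math.} 46 (1984), 117--136.

\bibitem{b2} K.~Bongartz, Indecomposables live in all smaller lengths,
\emph{Represent. Theory} 17 (2013), 199--225.

\bibitem{b3} K.~Bongartz, On representation-finite algebras and beyond, in:
\emph{Advances in Representation Theory of Algebras}, Eur. Math. Soc., Z\"urich,
2013, 65--101.

\bibitem{b4} K.~Bongartz, Representation embeddings and the second Brauer--Thrall
conjecture, arXiv:1611.02017.

\bibitem{b5} K.~Bongartz, On minimal representation-infinite algebras,
arXiv:1705.10858.

\bibitem{dk} Yu.~A.~Drozd and E.~A.~Kubichka, Dimensions of finite type for
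representations of partially ordered sets, \emph{Algebra Discrete Math.} 2004,
no.~3, 21--37.

\bibitem{hv} D.~Happel and D.~Vossieck, Minimal algebras of infinite representation
type with preprojective component, \emph{Manuscripta Math.} 42 (1983), 221--243.

\bibitem{ja} J.~P.~Jans, On the indecomposable representations of algebras,
\emph{Ann. of Math.} 66 (1957), 418--429.

\bibitem{mo} A.~M\c ecel and J.~Okni\'nski, Algebras with finitely many conjugacy
classes of left ideals versus algebras of finite representation type, \emph{J. Pure
Appl. Algebra} 223 (2019), 4302--4310.

\bibitem{or} J.~Okni\'nski and L.~E.~Renner, Algebras with finitely many orbits,
\emph{J. Algebra} 264 (2003), 479--495.

\bibitem{ri} C.~M.~Ringel, \emph{Tame Algebras and Integral Quadratic Forms},
Lecture Notes in Math. 1099, Springer, Berlin, 1984.

\bibitem{sz} S.~Szeider, Finding paths in graphs avoiding forbidden transitions,
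\emph{Discrete Appl. Math.} 126 (2003), 261--273.

\end{thebibliography}

\end{document}
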